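\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hra}{\hookrightarrow}

\numberwithin{equation}{section}

\begin{document}
\title[Complex points without matrix normal forms]
{Isotopy of complex points without matrix normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slapar's theorem that the complex points of a compact real submanifold of codimension $2$ can be reduced by an isotopy to two models. Canonical forms of matrices are replaced by the fact that the real general linear group has two components. We also give a direct construction of $2$-complete tubular neighborhoods of the deformed submanifold.
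\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a complex manifold of dimension $n+1$ with complex structure $J$, and $Y\hra X$ is a smoothly embedded compact real $2n$-manifold without boundary. A point $p\in Y$ is a {\it complex point} if $JT_pY=T_pY$. At any other point, $T_pY\cap JT_pY$ has complex dimension $n-1$. Near a complex point there are holomorphic coordinates $(z,w)\in\C^n\times\C$ in which $Y$ has the equation
\begin{equation}\label{form}
w=q_{A,B}(z)+O(|z|^3),\qquad q_{A,B}(z)=\bar z^TAz+\tfrac12\,\bar z^TB\bar z,
\end{equation}
with complex $n\times n$ matrices $A$ and $B=B^T$. The point, as well as the form $q_{A,B}$, is called {\it elliptic} or {\it hyperbolic} according to whether
\begin{equation}\label{det}
D(A,B)=\det\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix}
\end{equation}
is positive or negative, and {\it nondegenerate} in either case. We say that the point is {\it modeled by} a form $q$ if $Y$ is exactly the graph $w=q(z)$ in some holomorphic coordinates centered at it.

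For surfaces, the distinction between elliptic and hyperbolic points goes back to Bishop \cite{Bis}. Algebraic counts of complex points were computed by Lai \cite{Lai}, and the quadratic parts for $n=2$ were classified by Coffman \cite{C}. Slapar showed that the sign of (\ref{det}) is the only local invariant up to isotopy, first for $4$-manifolds in complex $3$-manifolds \cite{S1} and then in all dimensions \cite{S2}. The main difficulty is to show that the elliptic pairs $(A,B)$ form a connected set, and likewise the hyperbolic ones. In \cite{S1} this is done case by case, using canonical forms for *congruence and Coffman's list. In \cite{S2}, the simplest earlier proof known to us, $B$ is reduced to the identity, $A$ is brought to a perturbed Hong--Horn canonical form under consimilarity \cite{HH}, and a homotopy is written down for each kind of block.

Our observation is that no canonical form is needed. If the condition $B=B^T$ is dropped, the nondegenerate pairs are just the elements of $\Gl(2n,\R)$. When $B$ is invertible, its symmetry can be restored by multiplying the pair on the left by a complex matrix, and this does not change the sign of $D$. We obtain short proofs of the following two theorems, which are stated in \cite{S1,S2} with $\cC^0$ small isotopies.

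\begin{theorem}\label{thm1}
Fix an elliptic form $q^+$ and a hyperbolic form $q^-$. There is an arbitrarily $\cC^1$ small smooth isotopy of $Y\hra X$, after which there are finitely many complex points, each modeled by $q^+$ or $q^-$. If all complex points of $Y$ are nondegenerate to begin with, the isotopy can be chosen to preserve the set of complex points and their types, and to be supported in any given neighborhood of this set.
\end{theorem}

\begin{remark}
For $n=2$, the choice $q^+=|z_1|^2+|z_2|^2$, $q^-=|z_1|^2+\bar z_2^2$ gives \cite[Theorem 1]{S1}. The determinants of these two forms are $1$ and $-4$.
\end{remark}

As in \cite{S1}, a function is {\it strictly $2$-convex} where its Levi form has at least two positive eigenvalues, and a neighborhood of $Y$ is {\it tubular} if it is diffeomorphic to the normal bundle of $Y$.

\begin{theorem}\label{thm2}
Let $n\ge2$. After an arbitrarily $\cC^1$ small smooth isotopy, $Y$ has a basis of smoothly bounded tubular neighborhoods $\Omega$, each having a defining function that is strictly $2$-convex on $\overline\Omega$ and a strictly $2$-convex exhaustion function. In particular, for $n=2$ these neighborhoods are $2$-complete.
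\end{theorem}

Several ideas below are Slapar's. The restriction to invertible $B$ appears in \cite{S2}. Running through a path of quadratic forms slowly as $z\to0$ is the method of \cite{S1}; we use a standard logarithmic cutoff, which removes the higher order terms in the same step. The two models used for Theorem \ref{thm2}, and the idea of testing the Levi form on the hyperplanes $z_1=\mathrm{const}$, also come from \cite{S1,S2}. What is different here is the proof of Proposition \ref{connected}, and the use of the squared distance with a small additive correction in place of the weighted local functions and the patching of those papers. No result of \cite{S1,S2} is used.

\section{Complex points and real linear maps}\label{prelim}
At a complex point $p$, choose holomorphic coordinates centered at $p$ with $T_pY=\{w=0\}$. Then $Y$ is locally a graph $w=f(z)$ with $f(0)=0$ and $df(0)=0$. Subtracting from $w$ the holomorphic quadratic terms of $f$ gives (\ref{form}).

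Write $\dbar f$ for the column vector $(\partial f/\partial\bar z_j)_j$. The tangent space at $(z,f(z))$ is the graph of $df(z)$, so this point is complex if and only if $\dbar f(z)=0$. The differential of $\dbar f$ at $0$ is the real linear map
\[
L_{A,B}(z)=\dbar q_{A,B}(z)=Az+B\bar z .
\]
We define $L_{A,B}(z)=Az+B\bar z$ and $D(A,B)$ also when $B$ is not symmetric. Every real linear map $\C^n\to\C^n$ equals $L_{A,B}$ for a unique pair $(A,B)$. Its complexification has the matrix in (\ref{det}), so $D(A,B)=\det_\R L_{A,B}$. For $C\in\Gl(n,\C)$ we have $L_{CA,CB}=C\circ L_{A,B}$, and hence
\begin{equation}\label{left}
D(CA,CB)=|\det C|^2D(A,B).
\end{equation}
A change of the coordinates in (\ref{form}) composes $L_{A,B}$ on both sides with invertible complex linear maps, so the sign of $D$ depends only on the point.

The complex hyperplanes form a closed submanifold $\Sigma$ of the Grassmann bundle of real $2n$-planes in $TX$. Among the graphs of real linear maps $\C^n\to\C$, it is cut out by the vanishing of the antilinear part. Thus the Gauss map $y\mapsto T_yY$ is transverse to $\Sigma$ at $p$ exactly when $L_{A,B}$ is invertible. Thom's theorem \cite{Thom} says that the maps whose $1$-jet is transverse to a given submanifold of the jet space are $\cC^\infty$ dense, and a map sufficiently close to our embedding is joined to it by a $\cC^1$ small isotopy. So after such an isotopy all complex points are nondegenerate. They are then isolated, and by compactness there are finitely many.

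\section{Proofs of the theorems}
Let $\Sym$ be the space of complex symmetric $n\times n$ matrices, and put
\[
G^\pm=\{(A,B)\in M_n(\C)^2;\ \pm D(A,B)>0\},\qquad
M^\pm=\{(A,B)\in G^\pm;\ B\in\Sym\}.
\]
We use the standard fact that a connected open subset of $\C^N$ remains connected when the zero set of a nonzero holomorphic polynomial is removed. (In a ball, two points off the zero set lie on a complex line that meets the zero set in finitely many points. The general case follows by a chain of overlapping balls, since the zero set is nowhere dense.)

\begin{proposition}\label{connected}
Any two points of $M^+$, or of $M^-$, are joined by a smooth path in that set.
\end{proposition}

\begin{proof}
A star will denote the subset where the matrix $B$ is invertible. The map $(A,B)\mapsto L_{A,B}$ identifies $G^+$ and $G^-$ with the two components of $\Gl(2n,\R)$. They are therefore connected open subsets of the complex vector space $M_n(\C)^2$. Since $\det B$ is a holomorphic polynomial, $G^\pm_*$ and $\Sym_*$ are connected. By (\ref{left}), there is a continuous map
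\[
\Sym_*\times G^\pm_*\longrightarrow M^\pm_*,\qquad
\bigl(S,(A,B)\bigr)\longmapsto (SB^{-1}A,\,S).
\]
It is onto, because we may take $S=B$ when $B$ is symmetric. So $M^\pm_*$ is connected. It is dense in $M^\pm$, as one sees by replacing $B$ with $B+\varepsilon I$. Hence $M^\pm$ is a connected open subset of the vector space $M_n(\C)\times\Sym$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Section \ref{prelim} we may assume that the complex points are nondegenerate and finite in number. We treat them separately, in disjoint product charts in which $Y$ is a graph $w=f(z)=q_{A_0,B_0}(z)+r(z)$ with $r$ smooth and $r=O(|z|^3)$. Proposition \ref{connected} gives a smooth path $(A_s,B_s)$, $s\in[0,1]$, of nondegenerate pairs, such that $q_{A_1,B_1}$ is whichever of $q^\pm$ has the type of the given point. Put
\[
F(s,z)=q_{A_s,B_s}(z)+(1-s)r(z).
\]
The maps $L_{A_s,B_s}$ form a compact family of invertible maps, and $dr=O(|z|^2)$. So there are $c,C>0$ such that, for all $s\in[0,1]$ and all $z$ in a fixed small ball about $0$,
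\begin{equation}\label{est}
|\dbar_zF|\ge c|z|,\qquad |\partial_sF|\le C|z|^2,\qquad |\partial_sd_zF|\le C|z|.
\end{equation}

Take a smooth function $\theta\colon\R\to[0,1]$ with $\theta=1$ on $(-\infty,-2]$, $\theta=0$ on $[-1,\infty)$ and $|\theta'|\le2$. For small $\delta>0$, let $\chi(z)=\theta(\delta\log|z|)$, $\chi(0)=1$. This function is smooth, equals $1$ near $0$, vanishes for $|z|\ge e^{-1/\delta}$, and satisfies $|d\chi|\le2\delta/|z|$ and $|\dbar\chi|\le\delta/|z|$. Define
\[
f_t(z)=F\bigl(t\chi(z),z\bigr),\qquad t\in[0,1].
\]
Then $f_0=f$, and $f_t=f$ for $|z|\ge e^{-1/\delta}$. By (\ref{est}),
\[
|f_t-f|\le C|z|^2,\qquad |d(f_t-f)|\le C(1+2\delta)|z|.
\]
So for small $\delta$ the graphs of $f_t$ stay in the chart and define an isotopy of $Y$, whose support and $\cC^1$ size are as small as we wish. Near $0$ we have $f_t=F(t,\cdot)$, so the origin remains a complex point of the same type, and for $t=1$ it has the required model. Finally, if $\delta<c/C$, then at every point $z\neq0$ of the ball
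\[
|\dbar f_t|=\bigl|\dbar_zF+t\,\partial_sF\,\dbar\chi\bigr|\ge(c-C\delta)|z|>0 .
\]
Thus no other complex point appears.
\end{proof}

The forms
\begin{equation}\label{models}
\bar z_1^2+\bar z_2^2+\dots+\bar z_n^2\qquad\text{and}\qquad |z_1|^2+\bar z_2^2+\dots+\bar z_n^2
\end{equation}
have determinants $(-4)^n$ and $(-4)^{n-1}$, so one is elliptic and the other hyperbolic. Using them as $q^\pm$ in Theorem \ref{thm1} reduces Theorem \ref{thm2} to the next statement.

\begin{proposition}\label{nbhd}
Let $n\ge2$, and let $Y$ have finitely many complex points, each modeled by one of the forms \emph{(\ref{models})}. Then $Y$ has a neighborhood basis as in Theorem \ref{thm2}.
\end{proposition}

\begin{proof}
Near a complex point with model $q$, put $u=w-q(z)$, so that $(z,u)$ are smooth coordinates with $Y=\{u=0\}$. Choose a Riemannian metric on $X$ that is Euclidean in these coordinates near each complex point, and let $\rho=\dist(\cdot,Y)^2$. For small $\varepsilon_0$, the normal exponential map identifies $T=\{\rho\le\varepsilon_0\}$ with a closed disc bundle $\pi\colon T\to Y$ in the normal bundle. Choose a smooth function $\psi\colon Y\to\R$ that equals $|z|^2$ near each complex point, and put
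\[
\phi_\delta=\rho+\delta\,\psi\circ\pi,\qquad\delta>0.
\]
We claim that, after decreasing $\varepsilon_0$, the function $\phi_\delta$ is strictly $2$-convex on $T$ for all small $\delta$.

On an open neighborhood $V\subset X$ of the complex points, independent of $\delta$, we have $\phi_\delta=|u|^2+\delta|z|^2$. Restrict to a complex line $\tau\mapsto(z+\tau\zeta,w+\tau\omega)$ with $\zeta_1=0$. Both forms (\ref{models}) are antiholomorphic along this line, so $u_\tau=\omega$ and $u_{\tau\bar\tau}=0$. Therefore
\[
(\phi_\delta)_{\tau\bar\tau}=|\omega|^2+|u_{\bar\tau}|^2+\delta|\zeta|^2 .
\]
So at every point of $V$ the Levi form is positive definite on the hyperplane $\{\zeta_1=0\}$, which has dimension $n\ge2$.

At a point $y\in Y\setminus V$ we have $d\rho=0$, and the Hessian of $\rho$ is $v\mapsto2|v^\perp|^2$, where $v^\perp$ is the component of $v$ normal to $Y$. The Levi form of $\rho$ at $y$ is thus $\frac12\bigl(|v^\perp|^2+|(Jv)^\perp|^2\bigr)$. It is nonnegative, and its kernel $T_yY\cap JT_yY$ has complex codimension $2$, so it has two positive eigenvalues. This is an open condition. After decreasing $\varepsilon_0$, it holds for $\rho$ on the compact set $T\setminus V$, and then for $\phi_\delta$ on $T\setminus V$ when $\delta$ is small. This proves the claim.

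Given $0<\varepsilon<\varepsilon_0/2$, take $\delta$ as in the claim with $\delta\max|\psi|<\varepsilon$. Then
\[
\Omega=\{x\in T;\ \phi_\delta(x)<\varepsilon\}=\{x\in T;\ \rho(x)<\varepsilon-\delta\psi(\pi(x))\}
\]
is an open disc bundle of smooth positive radius over $Y$. Hence it is tubular, and $Y\subset\Omega\subset\{\rho<2\varepsilon\}$. The function $\phi=\phi_\delta-\varepsilon$ has positive radial derivative on $\partial\Omega$, so it is a defining function of $\Omega$, and it is strictly $2$-convex on $\overline\Omega$. The function $-\log(-\phi)$ exhausts $\Omega$, and it is strictly $2$-convex because
\[
i\partial\dbar\bigl(-\log(-\phi)\bigr)=\frac{i\partial\dbar\phi}{-\phi}+\frac{i\partial\phi\wedge\dbar\phi}{\phi^2}\ge\frac{i\partial\dbar\phi}{-\phi}.
\]
Letting $\varepsilon\to0$ gives the required basis.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bis} E. Bishop, \emph{Differentiable manifolds in complex Euclidean space}, Duke Math. J. \textbf{32} (1965), 1--21.

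\bibitem{C} A. Coffman, \emph{CR singularities of real fourfolds in $\C^3$}, Illinois J. Math. \textbf{53} (2009), 939--981.

\bibitem{HH} Y. P. Hong and R. A. Horn, \emph{A canonical form for matrices under consimilarity}, Linear Algebra Appl. \textbf{102} (1988), 143--168.

\bibitem{Lai} H. F. Lai, \emph{Characteristic classes of real manifolds immersed in complex manifolds}, Trans. Amer. Math. Soc. \textbf{172} (1972), 1--33.

\bibitem{S1} M. Slapar, \emph{Modeling complex points up to isotopy}, J. Geom. Anal. \textbf{23} (2013); arXiv:1111.4590.

\bibitem{S2} M. Slapar, \emph{On complex points of codimension 2 submanifolds}, J. Geom. Anal. \textbf{26} (2016); arXiv:1312.2262.

\bibitem{Thom} R. Thom, \emph{Un lemme sur les applications diff\'erentiables}, Bol. Soc. Mat. Mexicana (2) \textbf{1} (1956), 59--71.

\end{thebibliography}

\end{document}
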